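# A short proof of the Bedrouni–Marín classification of flat dual 3-webs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedrouni and Marín proved that, up to projective equivalence, exactly eleven homogeneous foliations of degree three on $\mathbb P^2$ have a flat dual web. We give a short proof, based on the quadratic polynomial that interpolates the differentials of the three slopes of a web. The same tool gives a short proof of their characterization of the Fermat foliation, independent of the homogeneous classification.

## 1. Introduction

A foliation $\mathcal F$ of degree three on $\mathbb P^2=\mathbb P^2_{\mathbb C}$ is tangent to a generic line $\ell$ at three points. The pencils of lines through these points give three directions at the point $\ell$ of the dual plane. These directions define a 3-web $\operatorname{Leg}\mathcal F$, the *dual web* or *Legendre transform* [MP]. A 3-web is *flat* if its Blaschke curvature vanishes.

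The foliation is *homogeneous* if it is given in some affine chart by $A\,dx+B\,dy$, where $A,B$ are coprime cubic forms.

**Theorem A** ([BM1, Theorem 5.1]). *A homogeneous foliation of degree three has a flat dual web if and only if it is linearly conjugate to the foliation defined by one of the following forms. No two of these foliations are projectively equivalent.*

$$
\begin{aligned}
\omega_1&=y^3dx-x^3dy,\\
\omega_2&=x^3dx-y^3dy,\\
\omega_3&=y^2(3x+y)dx-x^2(x+3y)dy,\\
\omega_4&=y^2(3x+y)dx+x^2(x+3y)dy,\\
\omega_5&=2y^3dx+x^2(3y-2x)dy,\\
\omega_6&=(4x^3-6x^2y+4y^3)dx+x^2(3y-2x)dy,\\
\omega_7&=y^3dx+x(3y^2-x^2)dy,\\
\omega_8&=x(x^2-3y^2)dx-4y^3dy,\\
\omega_9&=y^2\big((-3+i\sqrt3)x+2y\big)dx+x^2\big((1+i\sqrt3)x-2i\sqrt3\,y\big)dy,\\
\omega_{10}&=(3x+\sqrt3\,y)y^2dx+(3y-\sqrt3\,x)x^2dy,\\
\omega_{11}&=(3x^3+3\sqrt3\,x^2y+3xy^2+\sqrt3\,y^3)dx+(\sqrt3\,x^3+3x^2y+3\sqrt3\,xy^2+3y^3)dy.
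\end{aligned}
$$

**Theorem B.** *Let $\mathcal F$ be a foliation of degree three on $\mathbb P^2$ with nonzero linear part at every singular point. If $\operatorname{Leg}\mathcal F$ is flat, then $\mathcal F$ is projectively equivalent to the Fermat foliation $(x^3-x)dy-(y^3-y)dx=0$.*

### Previous proofs

The proof of Theorem A in [BM1] builds on [MP] and [BFM]. It establishes two criteria for the curvature to be holomorphic, one from the barycentre theorem of [MP] and one from Puiseux expansions. It then examines thirteen types of foliation, deriving normal forms with up to four parameters and solving the resulting polynomial systems. The criteria were unified and extended in [BM3], again by Puiseux expansions. I know of no other route to the classification; the later papers [BM2] and [PF] quote it from [BM1].

For nondegenerate singularities, Theorem B is [BM1, Theorem 6.1]. That proof uses Theorem A, a table of Camacho–Sad indices of the eleven foliations, several degenerations and the Baum–Bott formula. The extension to nonzero linear parts follows from [BM2, Proposition 2.1], which rests on an explicit curvature computation in [B, Appendix A].

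### What is new

The theorems are known, and the contribution is their proofs.

* One interpolation argument (§2) replaces the barycentre theorem and the Puiseux expansions.
* For homogeneous foliations, flatness becomes a choice between two possible images for each critical point of a cubic rational map. The maps can then be counted, in three short cases, without elimination (§3).
* Theorem B follows from a residue count and the fact that the Fano plane does not embed in $\mathbb P^2_{\mathbb C}$ (§4). None of the four ingredients listed above is needed.

The proof of Theorem A is §§2–3. Beyond basic complex analysis and the definition of curvature, it uses only the rational fixed point formula. The proof of Theorem B uses the Camacho–Sad formula for a line. Both formulas are stated where they are applied.

## 2. Curvature by interpolation

Consider a 3-web with slopes $dq/dp=z_1,z_2,z_3$ in local coordinates $(p,q)$. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, put
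$$\theta_i=dq-z_i\,dp,\qquad \sigma_i=(z_j-z_k)\theta_i,\qquad \delta=(z_1-z_2)(z_2-z_3)(z_3-z_1).$$
Then $\sum\sigma_i=0$, and there is a unique 1-form $\eta$ with $d\sigma_i=\eta\wedge\sigma_i$ for all $i$. The curvature is $K=d\eta$. It is independent of the coordinates, and it is holomorphic off the discriminant, where the three directions are distinct [PP].

By Lagrange interpolation there is a unique polynomial
$$R(z)=\sum_{k=0}^2(a_k\,dp+b_k\,dq)\,z^k\qquad\text{with}\qquad dz_i=R(z_i),\quad i=1,2,3.$$
This is the classical Riccati equation of the web (see for instance [FL]). Its coefficients are symmetric in the slopes, hence single valued. Set
$$\kappa=(a_1-2b_0)\,dp+(2a_2-b_1)\,dq .$$
In this section a prime denotes $\partial/\partial z$.

**Lemma 1.** *We have $2\eta=d\delta/\delta-\kappa$. In particular $K=-\frac12d\kappa$.*

*Proof.* Comparing coefficients of $z$ gives
$$\kappa\wedge(dq-z\,dp)=R'(z)\wedge(dq-z\,dp)+2R(z)\wedge dp .$$
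Since $d\theta_i=-R(z_i)\wedge dp$, it follows that $2\,d\theta_i=(R'(z_i)-\kappa)\wedge\theta_i$.

The form $d\log(z_i-z_j)$ is the divided difference of the quadratic $R$ at $z_i,z_j$. Therefore
$$R'(z_i)=d\log\frac{(z_i-z_j)(z_i-z_k)}{z_j-z_k}=\frac{d\delta}{\delta}-2\,d\log(z_j-z_k).$$
Together these give $2\,d\sigma_i=(d\delta/\delta-\kappa)\wedge\sigma_i$. ∎

The form $\kappa$ depends linearly on $R$. Let $t$ be a function with $t_q\ne0$, and let $s=-t_p/t_q$ be the slope of its level curves. By substitution, a term $U(z)\,dt$ of $R$ contributes
$$-U'(s)\,dt-2t_q\,U(s)\,dp \tag{1}$$
to $\kappa$.

Now let the web be given by $\Phi(p,q,z)=0$, where $\Phi$ is a monic cubic in $z$ with holomorphic coefficients. Work near a point of a curve $D=\{t=0\}$ along which $\Phi$ has a root $c=c(p)$ of constant multiplicity $m\in\{2,3\}$. Assume that the surface $\Sigma=\{\Phi=0\}$ is smooth, that is, $d\Phi\neq0$ on $\Sigma$.

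Use $(p,t,z)$ as coordinates. Differentiating $\Phi(p,0,c(p))=0$ shows that $\Phi_p=\Phi_z=0$ at the multiple root, so $\Phi_t\ne0$ there. Near that root, $\Sigma$ is therefore a graph
$$t=T(p,z)=(z-c)^m\cdot\text{unit}. \tag{2}$$

**Lemma 2.** *We have $R=X\,dt/t+Y\,dp$, where $X,Y$ are polynomials of degree at most two in $z$ with holomorphic coefficients. Moreover:*

1. *On $D$ we have $X\equiv T/T' \bmod (z-c)^m$. In particular $X(c)=0$ and $X'(c)=1/m$. If $m=2$, then $X$ also vanishes at the simple root of $\Phi$.*
2. *$K$ is holomorphic along $D$ if and only if $X(s)=0$ on $D$. In that case $\kappa$ has a logarithmic pole along $D$, with residue $-1/m$ if $s=c$ and $+1/m$ otherwise.*

*Proof.* On $\Sigma$, near the multiple root, (2) gives
$$dz=\frac{T}{T'}\,\frac{dt}{t}-\frac{T_p}{T'}\,dp,$$
and both quotients are holomorphic. Near a simple root $z=z(p,t)$ we have $dz=(tz_t)\,dt/t+z_p\,dp$, and $tz_t$ vanishes on $D$. By Weierstrass division by $\Phi$, a holomorphic function on $\Sigma$ is a polynomial of degree at most two in $z$ with holomorphic coefficients. This gives $X$, $Y$ and assertion 1.

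By (1),
$$\kappa=-X'(s)\frac{dt}{t}-2t_qX(s)\frac{dp}{t}+\text{a holomorphic form}.$$
If $X(s)\not\equiv0$ on $D$, then $d\kappa$ has a double pole. Suppose that $X(s)=0$ on $D$. The derivatives of a quadratic at its two roots are opposite, so on $D$ the value $X'(s)$ is $1/m$ if $s=c$ and $-1/m$ otherwise. The polar part of $\kappa$ is then $\mp\frac1m\,dt/t$, which is closed. ∎

The criterion in assertion 2 is a form of the 3-web case of [MP, Theorem 1] and [BM3, Theorem 2.1].

## 3. Proof of Theorem A

As in [BM1], write the homogeneous foliation $\mathcal H$ as $dy/dx=f(y/x)$, where
$$f(z)=-A(1,z)/B(1,z)$$
is a rational map of degree three. Linear conjugacy of foliations corresponds to Möbius conjugacy of maps.

Use the chart of the dual plane in which $(p,q)\in\mathbb C^2$ is the line $qx-py=1$. This line has slope $q/p$, and the pencil through $(x,y)$ has direction $dq/dp=y/x$. Hence the dual web is
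$$f(dq/dp)=q/p. \tag{3}$$

### 3.1. The flatness criterion

The map $f$ has four critical points, counted with multiplicity, and each fibre contains at most one of them. A critical point $c$ is *simple* (local degree 2) or *double* (local degree 3). We attach to it a *companion* $c^*\neq c$.

* If $c$ is simple, $c^*$ is the other point of its fibre.
* If $c$ is double, take a Möbius coordinate $u$ with $u(c)=\infty$. After an affine change of $u$, we have $f=M(u^3+au)$ with $M$ a Möbius map. Then $c^*$ is the point $u=0$. It is the centre of mass of every fibre in the affine line $\mathbb P^1\setminus\{c\}$, so it does not depend on the choices.

**Proposition 3.** *The web $\operatorname{Leg}\mathcal H$ is flat if and only if*
$$f(c)\in\{c,c^*\}\quad\text{for every critical point } c. \tag{$*$}$$

For a simple critical point, $(*)$ says that $f(c)$ is a fixed point, as in [BM1, Remark 3.7].

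*Proof.* Conjugate $f$ so that neither $\infty$ nor $f(\infty)$ is a critical value. The discriminant of (3) in $\mathbb C^2$ consists of the lines $q=vp$, where $v=f(c)$ is a critical value. Along such a line, away from the origin, Lemma 2 applies with
$$t=q/p-v,\qquad s=v,\qquad T=f(z)-v .$$

We claim that the zeros of the vector field $X\partial_z$ on $\mathbb P^1$ are $c$ and $c^*$. For simple $c$, this is in Lemma 2. For double $c$, the function $1/T$ is an affine function of $u^3+au$, so
$$\frac{T}{T_z}\,\partial_z=\frac{T}{T_u}\,\partial_u=\Big(-\frac u3+O(u^{-1})\Big)\partial_u .$$
The field $u^{-1}\partial_u$ vanishes to order three at $c$. The field $u\partial_u$ is holomorphic on $\mathbb P^1$, so it is $\partial_z$ times a polynomial of degree at most two. Hence $X\partial_z=-\frac u3\partial_u$, which proves the claim.

By Lemma 2, $(*)$ holds exactly when $K$ is holomorphic on $\mathbb C^2\setminus\{0\}$, or equivalently on $\mathbb C^2$. In that case write $K=k\,dp\wedge dq$. The web (3) is invariant under homotheties, so $k(p,q)=\lambda^2k(\lambda p,\lambda q)$. Letting $\lambda\to0$ gives $K=0$. (This last argument is that of [BM1, Lemma 3.3].) ∎

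**Lemma 4.** *Suppose that $\operatorname{Leg}\mathcal H$ is flat. Then all noncritical fixed points of $f$ that are critical values have the same multiplier.*

*Proof.* Keep the coordinates of the previous proof and put $s=q/p$. The slopes of (3) depend only on $s$, so $R=U(s,z)\,ds$. By (1),
$$\kappa=-U_z(s,s)\,ds-2U(s,s)\,dp/p.$$
Flatness therefore says that $U(s,s)$ is a constant $\gamma$.

Let $v$ be a fixed point as in the statement, with multiplier $\mu=f'(v)$. Then $v=c^*$ for a simple critical point $c$. By Lemma 2, $U=X(s,z)/(s-v)$, with $X$ holomorphic near $s=v$ and $X_z(v,v)=-\frac12$. The branch $\zeta(s)$ of $f^{-1}$ fixing $v$ is a slope of the web, so $\zeta'(s)=U(s,\zeta(s))$. Thus
$$\gamma-\zeta'(s)=\frac{X(s,s)-X(s,\zeta(s))}{s-v}.$$
Letting $s\to v$ gives $\gamma-1/\mu=-\frac12(1-1/\mu)$. Hence $3/\mu=2\gamma+1$, which does not depend on $v$. ∎

### 3.2. At most eleven conjugacy classes satisfy $(*)$

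**Two double critical points: at most two classes.** Put them at $0$ and $\infty$, so that $f=M(z^3)$. Each is the companion of the other, so $(*)$ says that $M$ preserves $\{0,\infty\}$. After rescaling $z$, we have $f=z^3$ or $f=z^{-3}$.

**One double critical point: at most six classes.** Put it at $\infty$ and the two simple ones at $\pm1$, so that $f=M(z^3-3z)$. The companions of $\infty,1,-1$ are $0,-2,2$. Condition $(*)$ reads
$$M(\infty)\in\{\infty,0\},\qquad M(-2)\in\{1,-2\},\qquad M(2)\in\{-1,2\}.$$
A Möbius map is determined by three values, so there are eight maps. Conjugation by $z\mapsto-z$ pairs off the four that fix exactly one of $\pm1$. This leaves at most six classes.

**Four simple critical points: at most three classes.** The four critical values are distinct, and they are fixed by $(*)$. A cubic map has four fixed points counted with multiplicity. So these are all its fixed points, and each has multiplier $\mu\ne1$.

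The rational fixed point formula [M, Theorem 12.4] says that the indices $1/(1-\mu)$ of the fixed points have sum 1. A critical fixed point has index 1. By Lemma 4, the noncritical ones, say $n$ in number, have a common index $\iota\ne0$. The equation $(4-n)+n\iota=1$ excludes $n=0$ and $n=3$, and leaves
$$(n,\iota)=(1,-2),\quad(2,-\tfrac12),\quad(4,\tfrac14).$$

We show that each value of $n$ gives at most one class. Put a noncritical fixed point at $\infty$, and put the critical point that maps to it at $0$. Write the other fixed points as $1/w_1,1/w_2,1/w_3$. In the three cases their indices are, after numbering,
$$(\iota_1,\iota_2,\iota_3)=(1,1,1),\quad(1,1,-\tfrac12),\quad(\tfrac14,\tfrac14,\tfrac14).$$
These data determine $f$, through the partial fraction expansion
$$\frac1{z-f(z)}=\sum_{k=1}^3\frac{\iota_k}{z-1/w_k}.$$
Since $f$ has a double pole at $0$, the left side has a double zero there. Hence
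$$\sum\iota_kw_k=0,\qquad\sum\iota_kw_k^2=0 .$$
This line and this smooth conic meet in at most two points $[w_1:w_2:w_3]$. Because $\iota_1=\iota_2$, exchanging $w_1$ and $w_2$ takes our solution to a solution. It is a different one, since $w_1\ne w_2$ and $w_3\neq0$. So the fixed points and their indices are unique up to relabelling and rescaling $z$, and $f$ is unique up to conjugacy.

In total there are at most $2+6+3=11$ classes.

### 3.3. The eleven forms give eleven classes

The table lists the map $f_j$ of $\omega_j$ and all its critical points. Double critical points are in brackets, and $\rho=e^{i\pi/3}$.

| $j$ | $f_j$ | Fixed critical points | Other critical points, with images |
|---|---|---|---|
| 1 | $z^3$ | $[0],[\infty]$ | none |
| 2 | $z^{-3}$ | none | $[0]\mapsto\infty,\ [\infty]\mapsto0$ |
| 3 | $z^2(z+3)/(3z+1)$ | $[-1],0,\infty$ | none |
| 4 | $-f_3$ | $0,\infty$ | $[-1]\mapsto1$ |
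| 5 | $2z^3/(2-3z)$ | $[0],\infty$ | $1\mapsto-2$ |
| 6 | $2+2f_5$ | $\infty$ | $[0]\mapsto2,\ 1\mapsto-2$ |
| 7 | $z^3/(1-3z^2)$ | $[0]$ | $\pm1\mapsto\mp\frac12$ |
| 8 | $1/(4f_7)$ | none | $[0]\mapsto\infty,\ \pm1\mapsto\mp\frac12$ |
| 9 | $\dfrac{z^2(z+\rho-2)}{(2\rho-1)z-\rho}$ | $0,1,\infty$ | $\bar\rho\mapsto\rho$ |
| 10 | $\dfrac{z^2(z+\sqrt3)}{1-\sqrt3z}$ | $0,\infty$ | $\pm1\mapsto-\sqrt3\mp2$ |
| 11 | $-\dfrac{z^3+\sqrt3z^2+3z+\sqrt3}{\sqrt3z^3+3z^2+\sqrt3z+1}$ | none | $0\mapsto-\sqrt3,\ \infty\mapsto-\frac1{\sqrt3},\ \frac{-\sqrt3\pm i}2\mapsto\mp i$ |

In the last column, every simple critical point is mapped to a fixed point. Every double one is mapped to its companion. This is clear in row 2. In rows 4, 6 and 8, the companions $1$, $2$ and $\infty$ are the centres of mass read off from
$$\frac1{f_3+1}=3u^2-2u^3\quad\Big(u=\frac1{z+1}\Big),\qquad \frac1{f_5}=u^3-\frac32u^2,\quad\frac1{f_7}=u^3-3u\quad\Big(u=\frac1z\Big).$$
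So all eleven maps satisfy $(*)$.

Any two rows differ in the number of double critical points, of fixed double critical points, or of fixed simple critical points. The maps are therefore pairwise nonconjugate, and by §3.2 they represent all classes satisfying $(*)$.

Finally, a projective equivalence between two of these foliations is linear in $(x,y)$, because it preserves both the origin and the line at infinity:

* The origin is the only singular point with zero linear part. Indeed, in the chart $(z,w)=(y/x,1/x)$ the foliation is $wB\,dz-(A+zB)\,dw=0$, with $A,B$ evaluated at $(1,z)$, and $B\ne0$ wherever $A+zB=0$.
* The line at infinity is the only invariant line missing the origin, since any other would force $f$ to be constant.

This proves Theorem A. ∎

## 4. Proof of Theorem B

Write $\mathcal F$ as $A\,dx+B\,dy=0$ in generic affine coordinates, and now let $(p,q)$ denote the line $y=px-q$. The dual web is given by the cubic equation
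$$\Phi(p,q,x):=A(x,px-q)+pB(x,px-q)=0,\qquad x=dq/dp .$$
It is a 3-web of degree one, that is, a section of $\operatorname{Sym}^3\Omega^1\otimes\mathcal O(7)$ [MP]. Its discriminant $\Delta$ is therefore the divisor of a section of $(\Omega^2)^{\otimes6}\otimes\mathcal O(28)=\mathcal O(10)$.

Since the coordinates are generic, the line at infinity of the $(p,q)$-plane is not contained in $\Delta$. For the same reason, at a generic point of each component $D$ of $\Delta$, the slopes of $D$ and of the web are finite.

In the coordinates $(x,y,p)$, the surface $\Sigma$ is $A+pB=0$. It is singular only where $A=B=0$ and $dA+p\,dB=0$. By the hypothesis on linear parts, this is a finite set. So Lemma 2 applies at a generic point of every $D$, with some $m\in\{2,3\}$. By (2), the $m$ colliding slopes differ by terms of order $t^{1/m}$, so $D$ has multiplicity $m-1$ in $\Delta$.

### Step 1. The components with $s=c$ are dual to radial points

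Parametrize such a component by $p$, so that $dq/dp=c$. Differentiating $\Phi(p,q,c)=0$ and using $\Phi_x=0$ gives
$$0=\Phi_p+c\,\Phi_q=B(c,pc-q).$$
Thus $A=B=0$ at the point $(c,pc-q)$. Singular points are isolated, so $D$ is the pencil of lines through one singular point $P$.

Centre the coordinates at $P$. Since $x\Phi(p,0,x)=(xA+yB)(x,px)$,
$$xA+yB\ \text{ vanishes to order exactly } m+1\text{ at }P. \tag{4}$$
In particular $P$ is radial: its linear part is a nonzero multiple of $x\,dy-y\,dx$. We call such a $P$ an *$m$-point*, and write $S$ for the set of all 2-points and 3-points.

### Step 2. A residue count

Let $r_m$ be the number of $m$-points. Let $e_m$ be the sum of the degrees of the components with $s\neq c$ and root multiplicity $m$. Since $\deg\Delta=10$,
$$r_2+2r_3+e_2+2e_3=10. \tag{5}$$

Off $\Delta$, flatness allows us to write $\eta=dh/h$ locally. The forms $\sigma_i/h$ are closed, define the web and have sum zero. These properties determine them up to a common constant. Hence the local volume form
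$$\Omega=h^{-2}\sigma_1\wedge\sigma_2=-h^{-2}\delta\,dp\wedge dq$$
is independent of the coordinates up to a constant. It is holomorphic and nonzero near every point off $\Delta$.

By Lemma 1, $\kappa=d\log\big(\Omega/(dp\wedge dq)\big)$. Since $dp\wedge dq$ has a triple pole along the line at infinity, $\kappa$ has residue 3 there, and it has no other pole off $\Delta$. Its residues along $\Delta$ are given by Lemma 2. The residue theorem on a generic line yields
$$3-\frac{r_2}2-\frac{r_3}3+\frac{e_2}2+\frac{e_3}3=0. \tag{6}$$
Equations (5) and (6) give
$$|S|=r_2+r_3=7+\frac{e_2}2,\qquad r_2=4+2e_2+2e_3. \tag{7}$$

### Step 3. There are three noncollinear 3-points

We use three facts.

* *The line through two points of $S$ is invariant.* Otherwise, by (4), it would have at least four tangencies with a foliation of degree three.
* *At most three invariant lines pass through a 2-point.* Their equations divide the nonzero cubic term of $xA+yB$.
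* *An invariant line contains at most three points of $S$.* It contains at most four singular points. By the Camacho–Sad formula [CS], their indices along the line have sum 1, and a radial point has index 1. So there cannot be four radial points on it.

By (7), there is a 2-point $P$. The other points of $S$ lie on at most three lines through $P$, with at most two on each. Thus $|S|\le7$, and (7) gives
$$|S|=7,\qquad e_2=0,\qquad r_3=3-2e_3\in\{1,3\}.$$
Because the bound is attained, every line joining a 2-point to another point of $S$ contains exactly three points of $S$.

Suppose that $r_3=1$, or that $r_3=3$ and the 3-points are collinear. Then every line through two points of $S$ contains exactly three, so $S$ is a Fano plane. Removing three collinear points leaves a quadrangle whose diagonal points are the three removed points. This is impossible over $\mathbb C$: every quadrangle is equivalent to $\{[\pm1:\pm1:1]\}$, whose diagonal points are the coordinate vertices. Hence there are three noncollinear 3-points.

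### Step 4. The normal form

This step reproves the cubic case of [BM1, Proposition 6.3]. Put the 3-points at the vertices of homogeneous coordinates $[x:y:w]$. Write $\mathcal F$ as $A\,dx+B\,dy+C\,dw=0$, with quartic forms satisfying
$$xA+yB+wC=0.$$
By (4), $C$ vanishes to order four at $[0:0:1]$, so it does not involve $w$. Likewise $A$ does not involve $x$, and $B$ does not involve $y$.

Every monomial of $xA$, $yB$ or $wC$ must cancel against a monomial of one of the other two. It therefore has degree one in two of the variables, and is one of $x^3yw$, $xy^3w$, $xyw^3$. It follows that
$$A=yw(\beta y^2-\gamma w^2),\qquad B=wx(\gamma w^2-\alpha x^2),\qquad C=xy(\alpha x^2-\beta y^2)$$
for some constants $\alpha,\beta,\gamma$. The linear parts at the vertices are nonzero, so $\alpha\beta\gamma\ne0$. Rescale the coordinates so that $\alpha=\beta=\gamma=1$. In the chart $w=1$, the foliation is then $(y^3-y)dx-(x^3-x)dy=0$. ∎

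## References

Statement numbers in [BM1], [BM2] and [BM3] refer to the arXiv texts; for [BM1], to the version of July 2016.

[B] S. Bedrouni, *Feuilletages de degré trois du plan projectif complexe ayant une transformée de Legendre plate*, arXiv:1712.03895.

[BM1] S. Bedrouni and D. Marín, *Tissus plats et feuilletages homogènes sur le plan projectif complexe*, Bull. Soc. Math. France 146 (2018), 479–516; arXiv:1607.00877.

[BM2] S. Bedrouni and D. Marín, *Classification of foliations of degree three on $\mathbb P^2_{\mathbb C}$ with a flat Legendre transform*, Ann. Inst. Fourier 71 (2021), 1757–1790; arXiv:1803.08526.

[BM3] S. Bedrouni and D. Marín, *A criterion for the holomorphy of the curvature of smooth planar webs and applications to dual webs of homogeneous foliations on $\mathbb P^2_{\mathbb C}$*, arXiv:2209.02381.

[BFM] A. Beltrán, M. Falla Luza and D. Marín, *Flat 3-webs of degree one on the projective plane*, Ann. Fac. Sci. Toulouse Math. (6) 23 (2014), 779–796.

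[CS] C. Camacho and P. Sad, *Invariant varieties through singularities of holomorphic vector fields*, Ann. of Math. 115 (1982), 579–595.

[FL] M. Falla Luza and F. Loray, *Projective structures, neighborhoods of rational curves and Painlevé equations*, arXiv:1707.07868.

[MP] D. Marín and J. V. Pereira, *Rigid flat webs on the projective plane*, Asian J. Math. 17 (2013), 163–191.

[M] J. Milnor, *Dynamics in One Complex Variable: Introductory Lectures*, Vieweg, 1999.

[PP] J. V. Pereira and L. Pirio, *An Invitation to Web Geometry*, IMPA, 2009; arXiv:1107.0595.

[PF] C. Pracias and M. Falla Luza, *Homogeneous pre-foliations of co-degree one and degree four on the projective plane*, arXiv:2605.07944.
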